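# On the center of the quantum affine algebra at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the completed De Concini–Kac quantum affine algebra at the critical level. The result holds in all untwisted types, for a root of unity of odd order $\ell$ subject to mild restrictions. We prove that the center is topologically free over the Frobenius center, with a basis formed by the monomials in the Reshetikhin–Semenov-Tian-Shansky elements whose exponents are smaller than $\ell$. We also find its defining relations and describe the singular vectors of generic Verma modules.

## Introduction

By a theorem of Feigin and Frenkel [FF], the completed enveloping algebra of an affine Lie algebra has a large center at the critical level; see also the book [F]. For quantum affine algebras, Reshetikhin and Semenov-Tian-Shansky [RS] constructed central elements as traces of quantum currents. These elements were studied further by Frenkel and Reshetikhin [FR] and by Frappat, Jing, Molev and Ragoucy [FJMR]. For generic $q$, Ding and Etingof [DE] proved that they produce all singular vectors of a generic Verma module.

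In positive characteristic and at roots of unity there is a second source of central elements, the *Frobenius center*. For a finite-dimensional simple Lie algebra, the Frobenius center and the Harish-Chandra center together generate the whole center. This is due to Veldkamp [V] in the modular case and to De Concini, Kac and Procesi [DKP] in the quantum case. Arakawa, Topley and Villarreal [ATV] extended Veldkamp's theorem to the modular affine vertex algebra at the critical level. Recently, Dhillon and Losev [DL] described the modular Harish-Chandra center at noncritical levels.

At roots of unity, the center of the *uncompleted* quantum affine algebra was found by Beck and Kac [BK] and by Damiani [Da1]. The elements from [RS] are infinite sums and do not lie in that algebra. To our knowledge, the center of the completion has not been determined, even for $\widehat{\mathfrak{sl}}_2$. We solve this problem at the critical level.

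Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ and $G$ the corresponding simply connected group. Throughout the paper, $\varepsilon$ is a primitive root of unity of odd order $\ell>3$. We assume that $\ell$ is prime to $r+1$ in type $A_r$, and prime to $3$ in types $E_6$ and $G_2$. Let $U$ be the De Concini–Kac form of $U_\varepsilon(\widehat{\mathfrak g})$ at the critical level. Let $\widetilde U$ be its completion with respect to the left ideals generated by all elements of large degree. We write $\mathfrak Z$ for the center of $\widetilde U$, $Z_0\subset U$ for the Frobenius center, and $\widetilde Z_0$ for its closure.

The fundamental representations of the quantum loop algebra give series
$$T_i(z)=\sum_{n\in\mathbb Z}T_{i,n}z^n,\qquad i=1,\dots,r,$$
with coefficients in $\mathfrak Z$. The generators of $Z_0$ give a loop $g(w)$ with values in $G$. In Subsection 2.2 we show that
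$$\Phi_i\big(T(z)\big)=\operatorname{tr}_{W_i}g(z^\ell),\qquad i=1,\dots,r.\tag{0.1}$$
Here $W_i$ are the fundamental representations of $G$, and $\Phi_i$ is a polynomial in the shifted series $T_j(az)$. Call a monomial *restricted* if all its exponents are smaller than $\ell$.

**Main Theorem.** *(1) Every element of $\mathfrak Z$ can be written in exactly one way as a convergent sum $\sum_m f_m\,m$, where $m$ runs over the restricted monomials in the $T_{i,n}$, $n\in\mathbb Z$, and $f_m\in\widetilde Z_0$.*

*(2) The algebra $\mathfrak Z$ is the quotient of the completed polynomial algebra over $Z_0$ in the variables $T_{i,n}$ by the closed ideal of relations (0.1).*

The proof also gives a root of unity counterpart of the Ding–Etingof theorem. Highest weights $\lambda$ are regarded here as points of a maximal torus of $G$.

**Corollary 0.1.** *If $\lambda^{2\ell}$ is regular, then every singular vector of the critical level Verma module $M(\lambda)$ is obtained by applying an element of $\mathfrak Z$ to the highest weight vector.*

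The classical and modular proofs use a filtration whose graded algebra is commutative. The PBW filtration of $U$ does not have this property. We instead regard singular vectors as twisted traces on Lusztig's divided power algebra, which bounds their number. As in [DE], independence of the central elements comes from a Jacobian. We compute this Jacobian exactly, which lets us treat generic points of the discriminant as well. The quantum coadjoint action of [DKP] then shows that the remaining locus has codimension at least two.

Section 1 collects the facts we need about $U$. Section 2 introduces the central elements, derives (0.1) and computes the Jacobian. The Main Theorem is proved in Section 3, and Section 4 makes it explicit in rank one.

## 1. Quantum affine algebra at a root of unity

We begin with the two integral forms of the quantum affine algebra and the duality between them. We then describe the Frobenius center and the completion.

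### 1.1. Integral forms

Let $H\subset G$ be a maximal torus and $N,N^-$ opposite maximal unipotent subgroups. The symbols $P$, $Q$, $\Delta_+$, $W$, $\varpi_i$, $\rho$, $\theta$ denote the weight lattice, root lattice, positive roots, Weyl group, fundamental weights, their sum, and the highest root. Short roots have square length $2$. Put
$$I=\{1,\dots,r\},\quad \hat I=I\cup\{0\},\quad \alpha_0=\delta-\theta,\quad d_i=\tfrac12(\alpha_i,\alpha_i),\quad q_i=q^{d_i},\quad \kappa=(\rho,\theta)+d_0 .$$
For $t\in H$ we write $t^\mu$ for the value of $\mu\in P$ at $t$, and we set
$$n(t)=\#\{\alpha\in\Delta_+:\ t^\alpha=1\}.$$

The quantum affine algebra over $\mathbb C(q)$ has generators $E_i,F_i$ for $i\in\hat I$ and $K_\mu$ for $\mu\in P\oplus\mathbb Z\delta$. We use the conventions of [J, Chs. 4, 6, 7]. Thus, with $K_i=K_{\alpha_i}$,
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
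and the Drinfeld pairing satisfies $(F_i,E_j)=-\delta_{ij}/(q_i-q_i^{-1})$. The algebra is graded by $\hat Q=Q\oplus\mathbb Z\delta$. The coefficient of $\delta$ in the weight is called the *degree*. Let $\omega$ be the linear anti-involution which exchanges $E_i$ with $F_i$ and fixes all $K_\mu$.

Let $\mathcal A$ be the local ring of $\mathbb C[q]$ at $q=\varepsilon$. Impose the *critical level* relation $K_\delta=q^{-\kappa}$, and let $U_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the $E_i,F_i,K_\mu$. Its specialization at $q=\varepsilon$ is $U=U^-U^0U^+$. Let $\dot U_{\mathcal A}$ be Lusztig's form, generated by the $K_i^{\pm1}$ and the divided powers of $E_i,F_i$, at level zero, $K_\delta=1$. Its specialization is $\dot U$.

Beck [B] constructed root vectors $E_\beta$ for the positive real roots $\beta$, and $h_{i,n}$ of weight $n\delta$ for $i\in I$, $n\geqslant1$, together with a convex order on them. They lie in $U^+_{\mathcal A}$. We normalize the $h_{i,n}$ to be the Drinfeld generators at level zero, and put $b_{i,n}=h_{i,n}/[n]_{q_i}$. Negative root vectors are obtained by the substitution $E_i\mapsto F_i$. We use the following facts; see [B], [BK, Sect. 1], [Da2] and [G].

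**(P1)** The ordered monomials in the root vectors form $\mathcal A$-bases of $U^\pm_{\mathcal A}$. The ordered monomials in the divided powers $E_\beta^{(k)}$ and the $b_{i,n}$ form an $\mathcal A$-basis of $\dot U^+_{\mathcal A}$. We call the latter *PBW monomials*.

**(P2)** The pairing identifies $U^\mp_{\mathcal A}$ with the graded dual of $\dot U^\pm_{\mathcal A}$. Two ordered monomials are orthogonal unless they have the same number of factors of each root weight.

**(P3)** Order the monomials of a given weight lexicographically. The product of two ordered monomials in the root vectors is a power of $q$ times the monomial with added exponents, plus smaller monomials. In particular, $U^-$ is a domain.

Our assumptions on $\ell$ enter (P2). They make the matrices $([a_{ij}]_{q_i^n})_{i,j\in I}$ invertible at $q=\varepsilon$ for all $n\geqslant 1$, where $(a_{ij})$ is the Cartan matrix.

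Fix $i\in\hat I$. For homogeneous $y\in U^-_{\mathcal A}$ define $y_{a,b}\in U^-_{\mathcal A}$ by $(y_{a,b},x)=(y,E_i^{(a)}xE_i^{(b)})$. The commutation rule of the Drinfeld double gives
$$E_iy-yE_i=y_{0,1}K_i^{-1}-K_i\,y_{1,0},\tag{1.1}$$
$$E_i^{(\ell)}y-yE_i^{(\ell)}=\sum_{a+b+c=\ell,\ c<\ell}\pm\, q^{*}\,y_{a,b}K_i^{a-b}E_i^{(c)},\tag{1.2}$$
where the exponents $*$ are integers whose values we shall not need.

Let $\Gamma$ be a set of positive root vectors. A PBW monomial is *$\Gamma$-reduced* if each $E_\beta\in\Gamma$ has exponent divisible by $\ell$, and no $b_{i,n}$ with $h_{i,n}\in\Gamma$ and $\ell\nmid n$ occurs in it.

**Lemma 1.1.** *Let $y\in U^-$ be homogeneous. Suppose that for each $e\in\Gamma$ there is $c_e\in\mathbb C$ with $c_e^\ell\neq1$ such that $(y,xe)=c_e(y,ex)$ for all $x\in\dot U^+$. If $y$ vanishes on all $\Gamma$-reduced monomials, then $y=0$.*

*Proof.* Suppose $y\neq0$, and let $x'$ be the smallest PBW monomial with $(y,x')\ne0$. It is not $\Gamma$-reduced. Choose $e\in\Gamma$ violating the definition, and let $x$ be obtained from $x'$ by lowering the corresponding exponent by one. By (P1) and (P3), modulo smaller monomials,
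$$ex\equiv\varepsilon^{u}c\,x',\qquad xe\equiv\varepsilon^{v}c\,x'.$$
Here $u,v\in\mathbb Z$, and $c$ is the $q$-analogue of an integer not divisible by $\ell$, so $c\neq0$. Hence $c_e=\varepsilon^{v-u}$, a contradiction. $\square$

### 1.2. Frobenius center

Lusztig's Frobenius map is a Hopf algebra homomorphism $\mathrm{Fr}:\dot U\to U(\mathfrak g[w^{\pm1}])$; see [L, Ch. 35] and [CP, Sect. 9]. It sends $K_i$ to $1$ and $E_i^{(k\ell)}$ to $e_i^k/k!$, and it kills the other divided powers of $E_i$. The same holds for $F_i$. It kills $b_{i,n}$ for $\ell\nmid n$, and
$$\mathrm{Fr}(b_{i,k\ell})\in\mathfrak h\,w^k.\tag{1.3}$$

The image of $\dot U^+$ is $U(\hat{\mathfrak n})$, where $\hat{\mathfrak n}=\mathfrak n\oplus w\mathfrak g[w]$. The graded dual of $U(\hat{\mathfrak n})$ is the algebra of functions on the prounipotent group
$$\mathcal N=\{x(w)\in G[[w]]:\ x(0)\in N\}.$$
By (P2), the transpose of $\mathrm{Fr}$ is an algebra embedding $\mathbb C[\mathcal N]\to U^-$. Denote its image by $Z_0^-$.

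**Proposition 1.2.** *The algebra $Z_0^-$ is generated by the $\ell$-th powers of the negative real root vectors and by the negative imaginary root vectors of degree divisible by $\ell$. It consists of all elements of $U^-$ which are central in $U$.*

*Proof.* Let $\Gamma$ be the set of all positive root vectors. The map $\mathrm{Fr}$ kills every root vector whose weight is not in $\ell\hat Q$, hence every PBW monomial which is not $\Gamma$-reduced. The reduced monomials have the character of $U(\hat{\mathfrak n})$ with weights multiplied by $\ell$. So $Z_0^-$ is the annihilator of the nonreduced monomials, and the first assertion follows from (P2).

The elements of $Z_0^-$ commute with the $K_\mu$ because of their weights. They commute with the $E_i$ by (1.1), and with $U^-$ by [BK, Lemma 2.2].

Conversely, let $y\in U^-$ be central and homogeneous. By (1.1), $y_{0,1}=0$ for every $i\in\hat I$. After subtracting an element of $Z_0^-$, we may assume that $y$ vanishes on the reduced monomials. Lemma 1.1 with all $c_e=0$ gives $y=0$. $\square$

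The *Frobenius center* is
$$Z_0=Z_0^-\otimes\mathbb C[K_{\ell\mu}:\mu\in P]\otimes Z_0^+,\qquad Z_0^+=\omega(Z_0^-).$$

Let $A=U_\varepsilon(\mathfrak g)\subset U$ be the subalgebra generated by the $K_\mu$ and the $E_i,F_i$ with $i\in I$. Put $\mathcal O=Z_0\cap A$ and $\mathcal O^-=Z_0^-\cap A=\mathbb C[N]$. The first part of the preceding proof, applied to $\mathfrak g$, shows that $\mathcal O$ is the usual Frobenius center of $A$.

For $i\in I$, the elements $E_i^\ell,F_i^\ell$ are central in $U$, and $[\ell]_{q_i}!$ has a simple zero at $\varepsilon$. Hence $\operatorname{ad}E_i^{(\ell)}$ and $\operatorname{ad}F_i^{(\ell)}$ preserve $U_{\mathcal A}$. They induce derivations $\underline e_i,\underline f_i$ of $U$, and
$$\underline e_i(Z_0^-)\subset Z_0^-K_i^{\ell}+Z_0^-K_i^{-\ell},\qquad \underline f_i(Z_0^-)\subset Z_0^-.\tag{1.4}$$
The first inclusion follows from (1.2). The second follows from Proposition 1.2, since $\underline f_i$ preserves both $U^-$ and the center.

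We need the following results of De Concini, Kac and Procesi; see [DKP] and [DP, Sects. 19–21].

**(D1)** The algebra $A$ is a domain, free of rank $\ell^{\dim\mathfrak g}$ over $\mathcal O$.

**(D2)** Let $Z_1$ be the specialization of the center of $U_q(\mathfrak g)$. Then $Z(A)=\mathcal O\otimes_{\mathcal O\cap Z_1}Z_1$. The Harish-Chandra map identifies $Z_1$ with $\mathbb C[P]^W$ and $\mathcal O\cap Z_1$ with $\mathbb C[\ell P]^W$.

**(D3)** The triangular decomposition identifies $\operatorname{Spec}\mathcal O$ with $N^-\times H\times N$. The map $\sigma(u_-,s,u_+)=u_-^{-1}s^2u_+$ is a finite unramified covering of the big cell of $G$. The derivations $\underline e_i,\underline f_i$ preserve $\mathcal O$. Up to invertible factors, they are the lifts of the vector fields of conjugation by the Chevalley generators of $\mathfrak g$.

### 1.3. Completion

Let $U^{\leqslant}$ be the subalgebra generated by $A$ and $F_0$, and put $U^{\geqslant}=\omega(U^{\leqslant})$. Subscripts will indicate the degree. The degree zero part of $U^-$ is a braided Hopf subalgebra admitting a Hopf projection. By the fundamental theorem on Hopf modules, $U^-$ is free over it. Together with (P1), this shows that $U^{\leqslant}_{-a}$ is a free right $A$-module of finite rank. Likewise $U^{\geqslant}_b$ is a free left $A$-module of finite rank. Multiplication gives a decomposition into $A$-bimodules
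$$U=\bigoplus_{a,b\geqslant0}U^{\leqslant}_{-a}\otimes_AU^{\geqslant}_b .$$
We call $(a,b)$ the *bidegree*.

The sum $I_p$ of the components with $b\geqslant p$ is the left ideal generated by all elements of degree at least $p$. Define
$$\widetilde U=\varprojlim U/I_p,$$
and let $\widetilde I_p$ be the closure of $I_p$. If $u$ has degree $d$, then $I_{p-d}\,u\subset I_p$, so $\widetilde U$ is an algebra. The same definition applies over $\mathcal A$ and $\mathbb C(q)$.

The derivations $\underline e_i,\underline f_i$ preserve the bidegree and extend to $\widetilde U$. The map $\omega$ exchanges $a$ and $b$, and it extends to the elements of $\widetilde U$ of any fixed degree.

## 2. Central elements and $q$-characters

This section recalls the construction of [RS] in our conventions and compares it with the Frobenius center. It ends with an identity for $q$-characters which is needed in Section 3.

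### 2.1. Traces of quantum currents

Let $\Theta$ be the canonical element of the Drinfeld pairing, with its negative part in the first tensor factor. Let $(V,\pi)$ be a finite-dimensional type 1 module of level zero over $\mathbb C(q)$. Put $\pi_z(u)=z^{\deg u}\pi(u)$, and denote the resulting module by $V(z)$. With $\mathrm{pr}_\mu$ the weight projections of $V$, set
$$L^-(z)=(\mathrm{id}\otimes\pi_z)\Theta,\qquad L^+(z)=(\mathrm{id}\otimes\pi_z)\Theta^{21},\qquad \mathbf k=\sum_\mu K_\mu\otimes\mathrm{pr}_\mu,\qquad D=\pi(K_{-2\rho}).$$
The *quantum current* and its trace are
$$L_V(z)=L^-(z)\,\mathbf k^{-1}L^+(zq^\kappa)\,\mathbf k^{-1},\qquad T_V(z)=\operatorname{tr}_V D\,L_V(z).\tag{2.1}$$
The coefficient of $z^n$ in $T_V(z)$ lies in the completed algebra and has weight $-n\delta$.

Let $V^\omega$ be the dual space of $V$ with the action $u\mapsto\pi(\omega u)^t$. The first two assertions below are due to [RS] and [DE, Sect. 1]. We recall the argument to fix the shifts.

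**Proposition 2.1.** *The coefficients of $T_V(z)$ are central. Moreover, $T_{V\otimes V'}(z)=T_V(z)T_{V'}(z)$ and $\omega\,T_V(z)=T_{V^\omega}(q^{-\kappa}z^{-1})$.*

*Proof.* Put $z'=zq^{2\kappa}$. The intertwining property of $\Theta$, used twice, gives
$$(\mathrm{id}\otimes\pi_z)\Delta(u)\cdot L_V(z)=L_V(z)\cdot(\mathrm{id}\otimes\pi_{z'})\Delta(u).$$
The definition of $\kappa$ gives $D\,\pi_z(S^{-1}u)=\pi_{z'}(Su)\,D$, where $S$ is the antipode. Therefore
$$u\,T_V(z)=\sum\operatorname{tr}_V D\,\pi_z(S^{-1}u_{(3)})\,L_V(z)\,u_{(1)}\pi_{z'}(u_{(2)})=T_V(z)\,u.$$

The coproduct identities for $\Theta$ give
$$L_{V\otimes V'}(z)=L_V^-(z)\,\mathbf k_V^{-1}\,L_{V'}(z)\,L_V^+(zq^\kappa)\,\mathbf k_V^{-1}.$$
Taking first the trace over $V'$, which is central, proves multiplicativity.

Finally, $(\omega\otimes\omega)\Theta=\Theta^{21}$. So $\omega$ sends the $(a,b)$ entry of $L_V^\pm(z)$ to the $(b,a)$ entry of $L_{V^\omega}^\mp(z^{-1})$. The diagonal entries of $L^-\mathbf k^{-1}L^+$ commute with all $K_\mu$, and the last assertion follows. $\square$

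Let $V_i$ be the fundamental module whose $i$-th Drinfeld polynomial is $1-u$. It has a $\dot U_{\mathcal A}$-stable lattice [FM2, Prop. 2.5], and we denote its specialization again by $V_i$. By (P2), the series $T_{V_i}(z)$ is defined over $\mathcal A$. Its specialization is the series $T_i(z)=\sum_nT_{i,n}z^n$ of the Introduction. Since the $T_{i,n}$ have central lifts,
$$\underline e_j(T_{i,n})=\underline f_j(T_{i,n})=0.\tag{2.2}$$

The module $V_i^\omega$ over $\mathbb C(q)$ is irreducible of highest weight $\varpi_i$, so $V_i^\omega\cong V_i(c)$ for some $c\in\mathbb C(q)^\times$. The Drinfeld generators $h_{i,\pm1}$ act on its highest line by $c^{\pm1}$ and preserve a lattice. Hence $c$ is a unit of $\mathcal A$, and
$$\omega(T_{i,n})\in\mathbb C^\times\,T_{i,-n}.\tag{2.3}$$

The component $\overline T_{i,0}$ of $T_{i,0}$ of bidegree $(0,0)$ lies in $Z_1$. Its Harish-Chandra image is the character of $V_i$, which has highest term $e^{\varpi_i}$. By triangularity, the restricted monomials in these characters form a basis of $\mathbb C[P]^W$ over $\mathbb C[\ell P]^W$. Thus (D2) implies the following.

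**Lemma 2.2.** *The restricted monomials in $\overline T_{1,0},\dots,\overline T_{r,0}$ form a basis of $Z(A)$ over $\mathcal O$.*

### 2.2. Frobenius relations

By (P2), formula (2.1) also makes sense at $q=\varepsilon$ for any finite-dimensional type 1 module $V$ over $\dot U$. The resulting series is additive on exact sequences. The Grothendieck ring of these modules is the polynomial ring in the classes $[V_j(a)]$, $a\in\mathbb C^\times$; see [FM2, Prop. 2.5 and Sect. 3.1].

Regard $W_i$ as a $\mathfrak g[w^{\pm1}]$-module by evaluation at $w=1$. Let $\Phi_i$ be the polynomial expressing $[\mathrm{Fr}^*W_i]$ in the classes $[V_j(a)]$. The module $\mathrm{Fr}^*W_i$ has highest weight $\ell\varpi_i$, with multiplicity one. It is unchanged by the shift $z\mapsto\varepsilon z$, and hence so is $\Phi_i$. It follows that, for some $a_i\in\mathbb C^\times$,
$$\Phi_i=\prod_{k=0}^{\ell-1}[V_i(a_i\varepsilon^k)]+\big(\text{monomials of weight }<\ell\varpi_i\big),\tag{2.4}$$
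where $[V_j(a)]$ has weight $\varpi_j$. Write $\Phi_i(T(z))$ for the result of the substitution $[V_j(a)]\mapsto T_j(az)$. It contains only powers of $z^\ell$.

On $\mathrm{Fr}^*W_i$ we have $D=1$ and $L^-(z)=g^-(z^\ell)$, where $g^-(w)\in G(Z_0^-[[w]])$ is the tautological point of $\mathcal N$. Similarly, $L^+(z)=g^+(z^\ell)$ with $g^+(w)\in G(Z_0^+[[w^{-1}]])$. The matrix $\mathbf k$ is the point $k$ of $H$ with $k^\mu=K_{\ell\mu}$. Put
$$g(w)=g^-(w)\,k^{-1}g^+(w)\,k^{-1}.$$
Additivity and Proposition 2.1 now give relations (0.1).

**Lemma 2.3.** *Let $R$ be a commutative $\mathbb C$-algebra, let $c_j\in R$, and put $X_j(z)=c_j+\sum_{n\geqslant1}X_{j,n}z^n$ with indeterminates $X_{j,n}$. For $k\geqslant1$, let $\Phi_{i,k}$ be the coefficient of $z^{k\ell}$ in $\Phi_i(X(z))$. The products of a monomial in the $\Phi_{i,k}$ and a restricted monomial in the $X_{j,n}$ form an $R$-basis of $R[X_{j,n}]$.*

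*Proof.* Assign to $X_{j,n}$ the vector $((\varpi_j,\rho),-n^2)$, extend this additively to monomials, and order the vectors lexicographically. Among $\ell$ numbers with sum $k\ell$, the sum of squares is smallest exactly when all are equal to $k$. So, by (2.4), $\Phi_{i,k}$ equals $a_i^{k\ell}X_{i,k}^\ell$ plus monomials with strictly smaller vectors. There are finitely many monomials with a given sum of the indices $n$. On their span, the transition matrix from the stated products to the monomials is triangular with invertible diagonal. $\square$

### 2.3. Jacobian of the fundamental $q$-characters

The $\varepsilon$-character $\chi_\varepsilon(V)\in\mathbb Z[Y_{j,a}^{\pm1}]$ records the joint generalized eigenvalues of the $b_{j,n}$ on $V$. A factor $Y_{j,a}^{\pm1}$ contributes $\pm a^n/n$ to the eigenvalue of $b_{j,n}$, and $\pm\varpi_j$ to the weight. For $k\in\mathbb Z/\ell$ we abbreviate $Y_{j,\varepsilon^k}$ to $Y_{j,k}$, and put
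$$\chi_{j,k}=\chi_\varepsilon(V_j(\varepsilon^k)),\qquad \mathbf Y^{\varpi_j}=\prod_kY_{j,k}.$$
The second formula defines $\mathbf Y^\mu$ for all $\mu\in P$ by multiplicativity.

We use the following facts from [FM1] and [FM2, Sect. 3]. The map $\chi_\varepsilon$ is an injective ring homomorphism. Each $\chi_{j,k}$ is a Laurent polynomial in the $r\ell$ variables $Y_{j',k'}$, equal to $Y_{j,k}$ plus terms of lower weight. For every $i\in I$, it belongs to the ring
$$\mathcal K_i=\mathbb C\big[\,Y_{j,k}^{\pm1}\ (j\ne i),\ \ S_k\,\big],\qquad S_k=Y_{i,k}(1+u_k),\qquad u_k=c_k\,Y_{i,k}^{-1}Y_{i,k+s}^{-1}.$$
Here $s=2d_i$, each $c_k$ is a monomial in the variables with $j\neq i$, and $\prod_ku_k=\mathbf Y^{-\alpha_i}$. Note that $s$ generates $\mathbb Z/\ell$.

**Proposition 2.4.** *The Jacobian $J=\det(\partial\chi_{j,k}/\partial\log Y_{j',k'})$ equals the Weyl denominator*
$$\mathbf Y^\rho\prod_{\alpha\in\Delta_+}(1-\mathbf Y^{-\alpha}).$$

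*Proof.* Fix $i$. The matrix $\partial S_k/\partial\log Y_{i,k'}$ has the entry $Y_{i,k}$ for $k'=k$, the entry $-Y_{i,k}u_k$ for $k'=k+s$, and zeros elsewhere. The chain rule gives
$$J=\mathbf Y^{\varpi_i}(1-\mathbf Y^{-\alpha_i})\,J_i\qquad\text{with }J_i\in\mathcal K_i.\tag{2.5}$$

We now use a birational reflection of the kind studied by Inoue [I]. Put
$$\Sigma_k=\sum_{m=0}^{\ell-1}u_{k-s}u_{k-2s}\cdots u_{k-ms},\qquad\text{so that}\qquad \Sigma_{k+s}-u_k\Sigma_k=1-\mathbf Y^{-\alpha_i}.$$
Consider the substitution $Y_{i,k}\mapsto Y_{i,k}u_{k-s}\Sigma_{k-s}/\Sigma_k$, which fixes the other variables. It sends $S_k$ to
$$Y_{i,k}(u_{k-s}\Sigma_{k-s}+\Sigma_{k+s})/\Sigma_k=S_k,$$
so it fixes $\mathcal K_i$. It sends $\mathbf Y^\mu$ to $\mathbf Y^{s_i\mu}$. By (2.5), it sends $J$ to $-J$. Consequently, if $1-\mathbf Y^{-\alpha}$ divides $J$, then $1-\mathbf Y^{-s_i\alpha}$ divides the product of $J$ and a monomial in the $\Sigma_k$.

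The irreducible factors of $1-\mathbf Y^{-s_i\alpha}$ have the form $\mathbf Y^\mu-\zeta$ with $\zeta\in\mathbb C^\times$. If such a factor divided $\Sigma_k$, the ratio of two terms of $\Sigma_k$ would be a power of $\mathbf Y^\mu$. Up to inversion, this ratio is a product of $m$ consecutive $u$'s with $0<m<\ell$. Its exponents in the variables $Y_{i,k'}$ are $-1,-2,\dots,-2,-1$, followed by $\ell-m-1$ zeros. They are not all equal, so the ratio is not such a power. Hence $1-\mathbf Y^{-s_i\alpha}$ divides $J$.

Starting from (2.5), we conclude that $J$ is divisible by all $1-\mathbf Y^{-\alpha}$ with $\alpha\in\Delta_+$. These are pairwise coprime, so the Weyl denominator divides $J$.

Grade the Laurent polynomials by pairing the weight with $\rho$. The top component of $J$ is $\mathbf Y^\rho$, and all components of $J$ have grade at least $-\ell(\rho,\rho)$. The Weyl denominator has the same top component and attains this lower bound. So the quotient is $1$. $\square$

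## 3. Proof of the Main Theorem

The proof has four steps. In Subsection 3.1 we show that the $T_{i,n}$ with $n>0$ are algebraically independent on Verma modules which lie on at most one wall. In Subsection 3.2 we deduce that their restricted monomials are independent over $Z_0^-$. In Subsection 3.3 we find the singular vectors of the module $U/I_1$. In Subsection 3.4 we apply this result on both sides of a central element.

### 3.1. Algebraic independence on Verma modules

For $\lambda\in H$, let $M(\lambda)=U^-v_\lambda$ be the Verma module with $K_\mu v_\lambda=\lambda^\mu v_\lambda$, where $\lambda^\delta=\varepsilon^{-\kappa}$. We always write
$$t=\lambda^{-2\ell},\qquad\text{so that } t^\delta=1.$$

Let $y\in U^-$ have weight $-\nu$. By (1.1), the vector $yv_\lambda$ is singular, that is, killed by all $E_i$, if and only if
$$(y,xE_i)=\lambda^{2\alpha_i}\varepsilon^{(\alpha_i,\alpha_i-\nu)}\,(y,E_ix)\qquad\text{for all }i\in\hat I,\ x\in\dot U^+.\tag{3.1}$$
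The same criterion holds over $\mathbb C(q)$, with $q$ in place of $\varepsilon$.

A root vector $E_\beta$ is a homogeneous polynomial in the $E_i$. So (3.1) implies $(y,xE_\beta)=c\,(y,E_\beta x)$ with $c^\ell=t^{-\beta}$. Lemma 1.1 therefore gives the following bound.

**Lemma 3.1.** *Let $\Gamma=\{E_\beta:t^\beta\neq1\}$. The dimension of the space of singular vectors in $U^-_{-\nu}v_\lambda$ is at most the number of $\Gamma$-reduced monomials of weight $\nu$.*

On $M(\lambda)$, the $T_{i,n}$ with $n<0$ act by zero, and the $T_{i,0}$ act by scalars $c_i$. We use these scalars to define the polynomials $\Phi_{i,k}$ of Lemma 2.3. Define $\tau_{i,k}\in Z_0^-$ by
$$\operatorname{tr}_{W_i}\big(g^-(w)\,t\big)=\operatorname{tr}_{W_i}t+\sum_{k\geqslant1}\tau_{i,k}w^k .$$
Then (0.1) gives
$$\Phi_{i,k}(T)\,v_\lambda=\tau_{i,k}\,v_\lambda.\tag{3.2}$$
Identify $Z_0^-$ with the algebra of functions on the coset $\mathcal Nt$. The group $H\mathcal N$ acts on this coset by conjugation.

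**Lemma 3.2.** *The functions $\tau_{i,k}$ are algebraically independent. They generate the field of $H\mathcal N$-invariant rational functions on $\mathcal Nt$.*

*Proof.* A rational function depends on finitely many coordinates, so we may work modulo a power of $w$. By Steinberg [S], the coset $Nt$ contains regular elements of $G$. At a regular element, the differential of $\chi=(\operatorname{tr}_{W_1},\dots,\operatorname{tr}_{W_r})$ is surjective, and its kernel is the tangent space to the conjugacy class. By surjectivity, the values of the $\tau_{i,k}$ can be prescribed arbitrarily, order by order. This proves independence.

The $HN$-orbit of a regular element of $Nt$ has dimension at least $\dim N$, so it is open in $Nt$. Hence these regular elements form a single orbit.

Let $x,x'\in\mathcal Nt$ have regular constant terms and the same values of the $\tau_{i,k}$. After conjugation we may assume that $x\equiv x'$ modulo $w^k$, with $k=1$. The difference at order $k$ lies in the kernel of $d\chi$. So it can be removed by conjugation with $\exp(w^k\eta)$ for some $\eta\in\mathfrak g$. By induction on $k$, the elements $x$ and $x'$ are conjugate. Thus an invariant rational function is constant on the general fibres of the map $(\tau_{i,k})$, and hence is a rational function of the $\tau_{i,k}$. $\square$

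**Lemma 3.3.** *If $n(t)\leqslant1$, then the operators $T_{i,n}$ with $n\geqslant1$ on $M(\lambda)$ are algebraically independent.*

*Proof.* Fix $m\geqslant\ell$ and put $R_m=\mathbb C[X_{i,n}:1\leqslant n\leqslant m]$. The ideal $\mathfrak p=\{p\in R_m:p(T)v_\lambda=0\}$ is prime, because $U^-$ is a domain. We must show that $\mathfrak p=0$.

Let $D_\lambda\in H$ be given by $D_\lambda^\mu=\lambda^{-2\mu}\varepsilon^{-(2\rho,\mu)}$. Under the identification of $M(\lambda)$ with the graded dual of $\dot U^+$, the series $T_V(z)v_\lambda$ is the functional
$$x\mapsto\operatorname{tr}_V\pi_z(x)D_\lambda .$$
Restrict it to the polynomial subalgebra $\mathbb C[b_{j,n}]$. Identify the graded dual of this subalgebra with $\mathbb C[y_{j,n}]$, so that evaluation at a point $(b_{j,n})$ corresponds to $\exp\sum b_{j,n}y_{j,n}$. The restriction is then $\chi_\varepsilon(V)$ evaluated at $Y_{j,a}=Y_j(az)$, where
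$$Y_j(z)=D_\lambda^{\varpi_j}\exp\sum_{n\geqslant1}y_{j,n}z^n/n.$$
Both $T_V$ and $\chi_\varepsilon$ are multiplicative, and the spectral parameters of the tensor factors may be chosen independently. So the map sending $p$ to the restriction of $p(T)v_\lambda$ is an algebra homomorphism
$$\mu:R_m\to\mathbb C[y_{j,n}:n\leqslant m].$$
Clearly $\mathfrak p\subset\ker\mu$.

We claim that $\ker\mu$ has height at most $n(t)$. Put $w=z^\ell$. Consider the map which sends $(Y_j(z))_j$ to the series $(\chi_{j,0})_j$ evaluated at $Y_{j,k}=Y_j(\varepsilon^kz)$. Its differential, in terms of the variations $\xi_j(z)$ of $\log Y_j(z)$, is a $\mathbb C[[w]]$-linear endomorphism of the free module $(z\mathbb C[[z]])^r$ of rank $r\ell$.

After extension of scalars to $\mathbb C((z))$, the $\xi_j(\varepsilon^kz)$ are coordinates on this module. In these coordinates the endomorphism is the Jacobian matrix of Proposition 2.4. So its determinant is the Weyl denominator evaluated at
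$$\mathbf Y^{\varpi_j}=t^{\varpi_j}\exp\sum_{k\geqslant1}y_{j,k\ell}w^k/k.$$
For general $y$, this series vanishes to order $n(t)$ in $w$. Hence the cokernel of the differential has dimension $n(t)$. Truncating at order $m$ replaces the cokernel by a quotient, which proves the claim.

If $n(t)=0$, we are done. Suppose $n(t)=1$. By (1.3), the map $\mathrm{Fr}$ sends the degree $\ell$ part of $\mathbb C[b_{j,n}]$ into $\mathfrak hw$. On $\mathfrak hw$, the functional $\tau_{i,1}$ is $\xi w\mapsto\operatorname{tr}_{W_i}(\xi t)$. These $r$ functionals are linearly dependent, since the Jacobian of the fundamental characters on $H$ vanishes at $t$.

By (3.2), some nontrivial linear combination of the $\Phi_{i,1}$ therefore lies in $\ker\mu$. By (3.2) and Lemma 3.2, it does not lie in $\mathfrak p$. So $\mathfrak p$ is strictly contained in a prime ideal of height at most one, and $\mathfrak p=0$. $\square$

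### 3.2. Independence over the Frobenius center

Choose a homogeneous basis of $Z_0^-=\mathbb C[\mathcal N]$ over $\mathcal O^-=\mathbb C[N]$. Let $\mathcal M\subset\mathfrak Z$ be the family of products of an element of this basis and a restricted monomial in the $T_{i,n}$ with $n\geqslant1$. Its members of degree $-a$ form a finite family $\mathcal M_a$.

**Proposition 3.4.** *If $n(t)\leqslant1$, the vectors $mv_\lambda$ with $m\in\mathcal M$ are linearly independent over $\mathcal O^-$. If $n(t)=0$, they form an $\mathcal O^-$-basis of the space of singular vectors of $M(\lambda)$.*

*Proof.* For $j\in\hat I$ define an operator $\partial_j$ on $U^-$ by
$$(\partial_jy,x)=(y,xE_j^{(\ell)})-t^{-\alpha_j}(y,E_j^{(\ell)}x).$$
The homomorphism $(\mathrm{Fr}\otimes\mathrm{id})\Delta$ sends $E_j^{(\ell)}$ to $e_j\otimes1+1\otimes E_j^{(\ell)}$. Hence
$$\partial_j(fy)=\partial_j(f)\,y+f\,\partial_j(y)\qquad\text{for }f\in Z_0^-.$$
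On $Z_0^-=\mathbb C[\mathcal Nt]$, the operator $\partial_j$ is a nonzero multiple of the vector field of conjugation by $e_j$.

For a monomial $m$ in the $T_{i,n}$ with $n\geqslant 1$, write $mv_\lambda=y_mv_\lambda$ with $y_m\in U^-$. This vector lifts to a singular vector over $\mathcal A$. Apply the generic version of (3.1) $\ell$ times, divide by $[\ell]_{q_j}!$ and specialize. The result is $\partial_jy_m=0$.

Suppose that $\sum_mf_my_m=0$, where $m$ runs over restricted monomials and the $f_m\in Z_0^-$ are not all zero. Choose such a relation which is homogeneous and has the fewest nonzero terms. Applying $\partial_j$ gives $\sum_m\partial_j(f_m)y_m=0$. By minimality, all ratios $f_m/f_{m'}$ of nonzero coefficients are killed by $\partial_j$. Since the $e_j$ generate $\hat{\mathfrak n}$, these ratios are $\mathcal N$-invariant. Their weights lie in $\mathbb Z\delta$, so they are also $H$-invariant.

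By Lemma 3.2, and because $U^-$ is a domain, we may assume that every $f_m$ is a polynomial $p_m(\tau)$ in the $\tau_{i,k}$. By (3.2), the polynomial $\sum_mp_m(\Phi_{i,k})\,m$ annihilates $v_\lambda$. It is nonzero by Lemma 2.3, contrary to Lemma 3.3. This proves the first assertion.

The $\mathcal O^-$-span of our vectors thus has character
$$\prod_{\beta\ \mathrm{real}}(1-e^{-\ell\beta})^{-1}\prod_{n\geqslant1}(1-e^{-\ell n\delta})^{-r}\left(\frac{1-e^{-\ell n\delta}}{1-e^{-n\delta}}\right)^r,$$
where $\beta$ runs over the positive real roots. For $n(t)=0$, this equals the upper bound of Lemma 3.1. $\square$

This proves Corollary 0.1. We shall also need the following stronger form of independence. Let $M_0(\lambda)=Av_\lambda$, the Verma module over $A$.

**Lemma 3.5.** *If $n(t)\leqslant1$, then the map*
$$\bigoplus_{m\in\mathcal M}M_0(\lambda)\to M(\lambda),\qquad (s_m)\mapsto\sum_m m\,s_m,$$
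*is injective.*

*Proof.* The kernel is a graded $A$-submodule. If it is nonzero, it contains a nonzero homogeneous element $(s_m)$ in which all the $s_m$ are singular. The weights of the members of $\mathcal M$ lie in $\ell Q+\mathbb Z\delta$. So the weights of the nonzero $s_m$ are congruent modulo $\ell Q$.

There is at most one root $\alpha\in\Delta_+$ with $t^\alpha=1$. By Lemma 3.1, the singular vectors of $M_0(\lambda)$ in one class modulo $\ell Q$ have character at most $e^{-\nu}\operatorname{ch}\mathcal O^-$, where $\nu=0$ or $\nu=k\alpha$ with $0<k<\ell$.

Two homogeneous vectors in this class which are independent over $\mathcal O^-$ would span a space of character $(e^{-\nu'}+e^{-\nu''})\operatorname{ch}\mathcal O^-$. This exceeds the bound, as we see by setting all $e^{-\alpha_i}=x$ and letting $x\to1^-$.

Hence $fs_m=f_ms$ for some nonzero homogeneous singular vector $s$ and some $f,f_m\in\mathcal O^-$ with $f\neq0$. Since $U^-$ is a domain, $s$ generates a Verma module $M(\lambda')$, and $\lambda'^{\,\ell}=\lambda^\ell$. Now $\sum_m f_m\,m\,s=0$, so Proposition 3.4 gives $f_m=0$ for all $m$. Thus all $s_m$ vanish, a contradiction. $\square$

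### 3.3. Singular vectors of the universal module

Consider the $(U,A)$-bimodule $\mathbb V=U/I_1\cong U^{\leqslant}$. Let $\mathbb V_a$ be its component of degree $-a$, and let $\mathbb S_a\subset\mathbb V_a$ consist of the vectors killed by $U_1^{\geqslant}$. For $m\in\mathcal M_a$, let $\bar m\in\mathbb S_a$ be the component of $m$ of bidegree $(a,0)$. It commutes with $A$.

**Proposition 3.6.** *The elements $\bar m$ with $m\in\mathcal M_a$ form a basis of the right $A$-module $\mathbb S_a$.*

*Proof.* Consider the maps of free right $A$-modules
$$A^{\oplus\mathcal M_a}\xrightarrow{\ \varphi\ }\mathbb V_a\xrightarrow{\ \psi\ }\mathbb V_{a-1}^{\oplus d}.$$
Here $\varphi((c_m))=\sum\bar mc_m$, and $\psi$ is left multiplication by $d$ generators of the left $A$-module $U_1^{\geqslant}$. Thus $\mathbb S_a=\ker\psi$ contains $\operatorname{im}\varphi$. All three modules are free of finite rank over $\mathcal O$.

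*Step 1: fibres of $\varphi$.* Let $\mathbb K$ be the fraction field of $\mathcal O^-$. For $\lambda\in H$, regard $\mathbb K$ as the function field of
$$\Omega_\lambda=N^-\times\{\lambda^\ell\}\times\{1\}\subset\operatorname{Spec}\mathcal O .$$
By the PBW theorem, the left $A$-module $A\otimes_{\mathcal O}\mathbb K$ has a filtration with $\ell^{\,r+|\Delta_+|}$ factors of the form $M_0(\lambda')\otimes_{\mathcal O^-}\mathbb K$, where $\lambda'^{\,\ell}=\lambda^\ell$. Moreover, $\mathbb V\otimes_AM_0(\lambda')=M(\lambda')$. So Lemma 3.5 shows that $\varphi\otimes_{\mathcal O}\mathbb K$ is injective whenever $n(t)\leqslant1$. In particular, $\varphi$ is injective.

*Step 2: the rank of $\mathbb S_a$.* Take $n(t)=0$, and consider the kernel of the map induced by $\psi$ on one factor of this filtration. It is a module over the algebra generated by the $E_i$ with $i\in I$, modulo the $E_\beta^\ell$. This algebra is local of dimension $\ell^{|\Delta_+|}$.

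By Proposition 3.4, the socle of this module has dimension $|\mathcal M_a|$ over $\mathbb K$. So the module has dimension at most $\ell^{|\Delta_+|}|\mathcal M_a|$. Summing over the factors, we get
$$\operatorname{rank}_{\mathcal O}\mathbb S_a\leqslant\dim_{\mathbb K}\ker(\psi\otimes_{\mathcal O}\mathbb K)\leqslant\ell^{\dim\mathfrak g}\,|\mathcal M_a| .$$
By (D1), $\mathbb S_a/\operatorname{im}\varphi$ is a torsion $\mathcal O$-module.

*Step 3: the degeneracy locus.* Let $\mathcal D\subsetneq\operatorname{Spec}\mathcal O$ be the closed set of points where the fibre of $\varphi$ is not injective. We claim that it has codimension at least two.

By (1.4) and (2.2), the derivations $\underline e_i,\underline f_i$ preserve $\operatorname{im}\varphi\subset\mathbb V_a$. Hence they preserve the ideal of maximal minors of $\varphi$. As the characteristic is zero, they also preserve its minimal primes.

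Suppose that $\mathcal D$ has a component $\mathcal D_1$ of codimension one. By (D3), the closure of $\sigma(\mathcal D_1)$ is a divisor in $G$ which is invariant under conjugation. The ring $\mathbb C[G]$ is factorial and has only constant units, so this divisor is the zero set of a nonconstant class function $f$.

The function $f$ is a polynomial in the fundamental characters, so it vanishes on a nonempty divisor of $H$. The condition $n(t)\geqslant2$ has codimension at least two. So $f(t^{-1})=0$ for some $t$ with $n(t)\leqslant1$.

Then $f$ vanishes on $N^-t^{-1}$. Since $\sigma$ is finite, this coset lies in $\sigma(\mathcal D_1)$. Its preimage is the finite union of the $\Omega_\lambda$ with $\lambda^{-2\ell}=t$. Therefore one of these $\Omega_\lambda$ lies in $\mathcal D_1$. This contradicts Step 1 and proves the claim.

Finally, let $v\in\mathbb S_a$. By Step 2, $v=\varphi(c)$ for a vector $c$ whose coordinates in an $\mathcal O$-basis are rational functions. They are regular outside $\mathcal D$. By Step 3 and the normality of $\mathcal O$, they are regular everywhere. Hence $\mathbb S_a=\operatorname{im}\varphi$. $\square$

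### 3.4. Establishing the basis and the relations

**Lemma 3.7.** *The quotient $(\mathfrak Z\cap\widetilde I_b)/(\mathfrak Z\cap\widetilde I_{b+1})$ is a free $\mathcal O$-module. A basis is given by the products*
$$m\,m_0\,\omega(m'),\tag{3.3}$$
*where $m\in\mathcal M$, $m'\in\mathcal M_b$, and $m_0$ is a restricted monomial in the $T_{i,0}$.*

*Proof.* The components of fixed degree of a central element are central, and only finitely many of them are nonzero modulo $\widetilde I_{b+1}$. So let $x\in\mathfrak Z\cap\widetilde I_b$ have degree $b-a$, with $a\geqslant 0$. Put
$$B=U^{\leqslant}_{-a},\qquad B'=\mathbb S_a,\qquad C=U_b^{\geqslant},\qquad C'=\omega(\mathbb S_b).$$
The class of $x$ is determined by its component $\bar x\in B\otimes_AC$.

As a left $U$-module, $I_b/I_{b+1}=\mathbb V\otimes_AC$. For $u\in U_1^{\geqslant}$ we have $ux=xu\in\widetilde I_{b+1}$. Since $C$ is free over $A$, it follows that $\bar x\in B'\otimes_AC$. The same argument for $\omega(x)$ gives $\bar x\in B\otimes_AC'$. Thus the image of $\bar x$ lies in the kernel of
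$$B'\otimes_A(C/C')\to B\otimes_A(C/C').\tag{3.4}$$

The module $C/C'$ is torsion-free over $\mathcal O$, because $\psi$ embeds $\mathbb V_b/\mathbb S_b$ in a free module. Since $B'$ is free over $A$, the source of (3.4) is torsion-free too. Over the fraction field of $\mathcal O$, the algebra $A$ becomes a division ring by (D1), so (3.4) becomes injective. Hence (3.4) is injective, and $\bar x\in B'\otimes_AC'$.

By Proposition 3.6, there is a unique expression
$$\bar x=\sum_{m\in\mathcal M_a,\ m'\in\mathcal M_b}\bar m\,c_{m,m'}\,\omega(\bar m'),\qquad c_{m,m'}\in A.$$
The elements $\bar x$, $\bar m$ and $\omega(\bar m')$ commute with $A$. By uniqueness, all $c_{m,m'}$ lie in $Z(A)$.

Conversely, a product (3.3) with $m\in\mathcal M_a$ lies in $\mathfrak Z\cap\widetilde I_b$. Its component of bidegree $(a,b)$ is $\bar m\,\bar m_0\,\omega(\bar m')$, where $\bar m_0$ is the corresponding monomial in the $\overline T_{i,0}$. The lemma now follows from Lemma 2.2. $\square$

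The center $\mathfrak Z$ is closed in $\widetilde U$. By Lemma 3.7 and successive approximation, each of its elements is a unique convergent combination of the products (3.3) with coefficients in $\mathcal O$. By (2.3), these products are, up to nonzero scalars, exactly the products of an element of a bihomogeneous $\mathcal O$-basis of $Z_0$ and a restricted monomial in the $T_{i,n}$, $n\in\mathbb Z$. This proves assertion (1) of the Main Theorem.

For assertion (2), consider the polynomial algebra $Z_0[X_{i,n}:i\in I,\ n\in\mathbb Z]$. Give $X_{i,n}$ the bidegree $(n,0)$ if $n\geqslant0$, and $(0,-n)$ if $n\leqslant0$. The completed polynomial algebra in the statement is the completion with respect to the second component $b$ of the bidegree. Let $\mathfrak Z'$ be its quotient by the closed ideal generated by the coefficients of $\Phi_i(X(z))-\operatorname{tr}_{W_i}g(z^\ell)$. By (0.1), there is a continuous homomorphism $\mathfrak Z'\to\mathfrak Z$ with $X_{i,n}\mapsto T_{i,n}$.

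Consider the coefficient of $z^{k\ell}$ in the $i$-th relation, and take its component with the smallest $b$.

- For $k>0$, it is $\Phi_{i,k}$ minus an element of $Z_0$, where $c_j=X_{j,0}$ in Lemma 2.3.
- For $k<0$, it has the same form in the variables $X_{j,n}$ with $n\leqslant0$. Lemma 2.3 applies with $z$ replaced by $z^{-1}$.
- For $k=0$, it is $X_{i,0}^\ell$, plus monomials of lower weight in the $X_{j,0}$, minus an element of $\mathcal O$.

Use these three families in turn. They reduce any element of bidegree $(a,b)$ to a $Z_0$-linear combination of restricted monomials, of the same total bidegree, modulo terms with larger $b$. By iteration, every element of $\mathfrak Z'$ is a convergent combination of restricted monomials. By assertion (1), the map $\mathfrak Z'\to\mathfrak Z$ is an isomorphism. This completes the proof of the Main Theorem. $\square$

## 4. The rank one case

We finish by writing out the relations for $\mathfrak g=\mathfrak{sl}_2$, where any odd $\ell>3$ is allowed. There is a single series $T(z)$, and $\chi_\varepsilon(V_1(a))=Y_a+Y_{a\varepsilon^2}^{-1}$. Take $a=a_1$ from (2.4). The periodic recurrence
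$$\psi_{k-1}+\psi_{k+1}=\chi_\varepsilon\big(V_1(a\varepsilon^{2k})\big)\,\psi_k$$
has a solution with $\psi_{k-1}/\psi_k=Y_{a\varepsilon^{2k}}$. Its monodromy has determinant one, so its trace is
$$\prod_kY_{a\varepsilon^k}+\prod_kY_{a\varepsilon^k}^{-1}.$$
An element of the image of $\chi_\varepsilon$ is determined by its dominant monomials, so this trace equals $\chi_\varepsilon(\mathrm{Fr}^*W_1)$. Relation (0.1) therefore reads
$$\operatorname{tr}\prod_{k=0}^{\ell-1}\begin{pmatrix}T(a\varepsilon^{2k}z)&-1\\1&0\end{pmatrix}=\operatorname{tr}g(z^\ell).$$
By the Main Theorem, the center of the completed algebra $U_\varepsilon(\widehat{\mathfrak{sl}}_2)$ at the critical level is topologically generated by $Z_0$ and the coefficients of a second order difference operator. The only relation says that the monodromy of this operator has the same trace as the loop $g$.
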